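\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dist}{\mathrm{d}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Uniqueness and stability for conservation laws\\ with hysteresis in the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Cauchy problem for
\[
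\partial_t g(u,w)+\partial_x f(u,w)=0,
\]
where $w$ is the output of a Play operator with input $u$. For $g=u$ this is the scanning curve model of two-phase flow in porous media. Wave speeds are assumed positive and hysteresis loops dissipative, with no convexity condition. When the memory does not enter additively, the flow is in general not an $L^1$ contraction, and the usual uniqueness argument fails. We prove that every $\BV$ datum, however large, has a unique entropy weak solution with uniformly bounded variation in time. This solution obeys the hysteresis relationship pointwise, is the limit of the upwind scheme, and depends Lipschitz continuously on the datum in $L^1$, uniformly for all times. The proof approximates the waves by particles and measures a perturbation by the expected largest shift in a random sample of them.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
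\begin{equation}\label{eq:phys}
\begin{cases}
\partial_t g(u,w)+\partial_x f(u,w)=0 & \text{in } \R\times[0,T[,\\
w=\F(u,w_0) & \text{in } \R\times[0,T[,\\
(u,w)(x,0)=(u_0,w_0)(x) & \text{in } \R,
\end{cases}
\end{equation}
where, for each $x$, a generalized Play operator $\F$ maps the input $u(x,\cdot)$ to the output $w(x,\cdot)$. The choice $g=u+w$, $f=f(u)$ gives the equation of Goatin and Moreti \cite{GM}. The choice $g=u$, $f=f(u,w)$ gives the Buckley--Leverett equation with relative permeability hysteresis \cite{PMBK,CF1}. Our aim is to prove well-posedness for large data without assuming that the memory enters additively.

The feasible states fill a strip $\underline w(u)\le w\le\overline w(u)$ between two increasing Lipschitz curves. Inside the strip $w$ is frozen, and $u$ moves reversibly along a \emph{scanning curve}. The output changes only as needed to keep the state in the strip. We suppose that $f,g$ are of class $C^2$, that $f$ increases at a rate bounded away from zero along both boundary curves, and that
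\begin{equation}\label{eq:signs}
g_u>0,\qquad f_u>0,\qquad g_wf_u-g_uf_w>0 .
\end{equation}
The last inequality gives the loops the dissipative orientation: waves on scanning curves are faster than those on the boundary curves.

The flux $v=f(u,w)$ always moves in the same direction as $u$, so it can replace $u$ as the input. We let $v$ range in a compact interval of values attained on both boundary curves, normalized to $[0,1]$. Writing $g(u,w)=M(v,w)$ and $U=(v,w)$, we obtain
\begin{equation}\label{eq:main}
\partial_t M(v,w)+\partial_x v=0,\qquad w=\F(v,w_0),\qquad U(\cdot,0)=U_0=(v_0,w_0),
\end{equation}
with states in $\LM=\{(v,w): 0\le v\le 1,\ a(v)\le w\le b(v)\}$. From now on we work with \eqref{eq:main}, and our only assumption is the following form of the conditions above.
\begin{enumerate}[(H)]
\item The functions $a\le b$ are non-decreasing and $\ell$-Lipschitz. The function $M$ is $C^2$ near $\LM$, and $M_v>0$, $M_w>0$ on $\LM$.
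\end{enumerate}
Positive constants $c,C$ depend only on $a,b,M$, while $c_V,C_V$ also depend on a number $V$. We set $|U|=|v|+|w|$ and take $\BV$ functions of one variable right-continuous.

To describe $\F$, put
\[
P_vw=\min\{b(v),\max\{a(v),w\}\},\qquad G_w(v)=M(v,P_vw).
\]
The graph of $G_w$ is the hysteresis branch starting with memory $w$, and $c\le G_w'\le C$. A step input with successive values $v_1,v_2,\dots$ has outputs $w_j=P_{v_j}w_{j-1}$. By induction,
\begin{equation}\label{eq:sup}
\|\F(v,w_0)-\F(v',w_0')\|_\infty\le\max\{|w_0-w_0'|,\ \ell\|v-v'\|_\infty\}.
\end{equation}
Thus $\F$ extends by uniform approximation to $\BV$ inputs, and $\TV(\F(v,w_0))\le \ell\TV(v)$. A monotone input issuing from the state $(v_0,w_0)\in\LM$ has output $P_{v(t)}w_0$. This is the classical operator \cite{Vbook}, with jumps filled monotonically as in \cite{BM1,GM}.

For $U=(v,w)$ and $K=(k,\hat k)$ in $\LM$ we introduce the entropy
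\begin{equation}\label{eq:eta}
\eta(U,K)=|M(U)-G_w(k)|+|G_w(k)-M(K)|.
\end{equation}

\begin{defi}\label{def:sol}
Let $J$ be an open interval. A measurable map $U:J\times\,]0,T[\,\to\LM$ is an \emph{entropy weak solution} of \eqref{eq:main} on $J$ if:
\begin{enumerate}[i)]
\item $\operatorname{ess\,sup}_{x\in J}\TV(v(x,\cdot))<\infty$;
\item for all $K\in\LM$ and all non-negative $\phi\in C^1_c(J\times[0,T[)$,
\begin{equation}\label{eq:ent}
\int_0^T\!\!\int_J\big[\eta(U,K)\,\partial_t\phi+|v-k|\,\partial_x\phi\big]\,dx\,dt+\int_J\eta(U_0,K)\,\phi(x,0)\,dx\ge0 .
\end{equation}
\end{enumerate}
\end{defi}

For $g=u+w$ and $f=f(u)$, \eqref{eq:ent} is the entropy inequality of \cite{GM}. For frozen $w$ it reduces to the adapted entropy inequalities for discontinuous fluxes \cite{BJ,AP}. The hysteresis relationship is not imposed, because it follows from the definition. Our main result is the following.

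\begin{teo}\label{teo:main}
Assume {\rm(H)}, and let $T>0$ and $U_0\in\BV(\R;\LM)$.
\begin{enumerate}[a)]
\item Problem \eqref{eq:main} has exactly one entropy weak solution $U$ on $\R$. It belongs to $C^0([0,T];L^1_{\rm loc})$, solves the conservation law in distributions, and satisfies $w(x,\cdot)=\F(v(x,\cdot),w_0(x))$ for a.e.\ $x$. For all $t$ and a.e.\ $x$,
\begin{equation}\label{eq:tvd}
\TV(v(\cdot,t))\le\TV(v_0),\quad \TV(w(\cdot,t))\le\TV(w_0),\quad \TV(v(x,\cdot))\le\TV(v_0).
\end{equation}
\item The upwind scheme \eqref{eq:scheme} converges to $U$ in $L^1_{\rm loc}$.
\item For every $V$ there is $L=L(V,a,b,M)$, independent of $T$, such that any two solutions with $\BV$ data and $\TV(v_0),\TV(\bar v_0)\le V$ satisfy
\begin{equation}\label{eq:lip}
\sup_{t\in[0,T]}\|U(\cdot,t)-\bar U(\cdot,t)\|_{L^1(\R)}+\sup_{x\in\R}\|v(x,\cdot)-\bar v(x,\cdot)\|_{L^1(0,T)}\le L\,\|U_0-\bar U_0\|_{L^1(\R)} .
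\end{equation}
\end{enumerate}
\end{teo}

Conservation laws with additive hysteresis were studied in \cite{PS,Vis,Kop} and, by constructive methods, in \cite{BM1,BM2,GM}. In that setting Hilpert's inequality \cite{Hil} and the method of Kru\v zkov \cite{Kru} give an $L^1$ contraction. Contraction also holds for the stable gradient-dependent flux of \cite{ABS,BS}, which has no scanning curves. For \eqref{eq:main} it fails, and $L$ must grow with $V$ (Remark~\ref{rmk:nocontr}).

Hysteretic fluxes in two-phase flow go back to \cite{MMP}. Their Riemann problems, travelling waves and numerical solution are treated in \cite{PMBK,SSMB,CF1}, and traffic models in \cite{CF2}. Fan and Shu \cite{FS} constructed weak solutions of a traffic model by a total variation diminishing upwind scheme; see also Fan \cite{Fan} on hysteretic fluxes. Our scheme and its variation bounds are of that kind, and we do not claim them as new. The new part of Theorem~\ref{teo:main} is uniqueness and stability. To our knowledge, neither was known for the Cauchy problem with a general non-additive $M$. The large data theory of Temple systems \cite{BaB,Bia} does not apply, since $w$ obeys no conservation law and the wave speed depends on the direction in which $v$ changes. Unlike \cite{GM}, we do not allow sonic points.

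The difficulty is the following. When an extremum of $v$ is eroded, a perturbation is stored in the memory. It is later handed to other waves, possibly amplified. Shocks can carry it back to the earlier waves, where the process starts again. We control this cycle through the norm \eqref{eq:norm}, which was suggested by the area functional of Bianchini and Bressan \cite{BB}. Our particles are a variant of the sticky particles of \cite{BG,JR}. Measuring perturbations by wave shifts, and deducing uniqueness from local error estimates, are ideas of Bressan \cite{Bbook}.

Section~\ref{sec:RP} describes the admissible jumps and gives two examples. Section~\ref{sec:ex} proves existence and the hysteresis relationship. Section~\ref{sec:stab} proves stability and uniqueness, with one compactness argument deferred to Appendix~\ref{app}.

\section{The Riemann problem}\label{sec:RP}

We first record the properties of $\eta$. The third is a version of Hilpert's inequality.

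\begin{lem}\label{lem:eta}
Let $U=(v,w)$ and $K=(k,\hat k)$ belong to $\LM$.
\begin{enumerate}[i)]
\item The function $\eta$ is Lipschitz continuous and $c|U-K|\le\eta(U,K)\le C|U-K|$.
\item If $(v-k)(w-\hat k)\ge0$, then $\eta(U,K)=|M(U)-M(K)|$. Otherwise
\[
\eta(U,K)=\sgn(v-k)\big(M(U)-M(K)\big)+2|M(k,w)-M(k,\hat k)|.
\]
\item If $U'=(v',P_{v'}w)$, then $\eta(U',K)-\eta(U,K)\le\int_v^{v'}\sgn(\xi-k)\,G_w'(\xi)\,d\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part i) follows from $G_w'\ge c$, $M_w\ge c$ and $|P_kw-w|\le\ell|v-k|$. If $v\ge k$, then $P_kw=\min\{w,b(k)\}$ and
\[
\eta(U,K)=M(U)-M(K)+2\big(M(K)-G_w(k)\big)^+ .
\]
This gives ii). It also gives iii) for $v,v'\ge k$: indeed $P_{v'}w\ge\min\{w,b(k)\}$, so $G_w(k)$ does not decrease when $w$ is replaced by $P_{v'}w$. The case $v,v'\le k$ is symmetric. If $k$ lies between $v$ and $v'$, we split the step at $k$.
\end{proof}

\begin{prop}\label{prop:jump}
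Let $U$ equal $U_-$ for $x<\lambda t$ and $U_+\ne U_-$ for $x>\lambda t$. Then $U$ is an entropy weak solution if and only if one of the following holds:
\begin{enumerate}[i)]
\item $\lambda=0$ and $v_-=v_+$;
\item $\lambda>0$, $w_-=P_{v_-}w_+$, and the jump of $v$ satisfies the Rankine--Hugoniot and Oleinik conditions for $\partial_tG_{w_+}(v)+\partial_xv=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition \eqref{eq:ent} reads $\lambda(\eta(U_-,K)-\eta(U_+,K))\le|v_--k|-|v_+-k|$. The choice $K=U_-$ excludes $\lambda<0$ and settles the case $\lambda=0$. For $\lambda>0$, the relation $w_-=P_{v_-}w_+$ is necessary by Proposition~\ref{prop:hyst} below. When it holds, Lemma~\ref{lem:eta} bounds the left-hand side by $\lambda(|G(v_-)-G(k)|-|G(v_+)-G(k)|)$, where $G=G_{w_+}$, with equality for $\hat k=P_kw_+$. So \eqref{eq:ent} is equivalent to Kru\v zkov's inequalities for the scalar law.
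\end{proof}

The Riemann problem with data $U_l,U_r$ is solved as follows. For $x<0$ we take $U=U_l$. For $x>0$ we take the Kru\v zkov solution $v$ of $\partial_tG_{w_r}(v)+\partial_xv=0$ with data $v_l,v_r$, and $w=P_vw_r$. Since $v(x,\cdot)$ is monotone, Lemma~\ref{lem:eta} iii) shows that $\eta(U,K)-|G_{w_r}(v)-G_{w_r}(k)|$ does not increase in time, and \eqref{eq:ent} follows.

\begin{rmk}[No contraction]\label{rmk:nocontr}
Take $M=(1+v)(1+w)$, $a(v)=v-\frac34$ and $b(v)=v+\frac34$. A memory in $[\frac14,\frac34]$ never moves, and then $(1+w_0)\partial_tv+\partial_xv=0$. Let $v_0=\bar v_0$ be smooth with compact support in $x<0$, and let $w_0=\frac12$, $\bar w_0=\frac12+\varepsilon\mathbf 1_{[0,1]}$. Once the wave has crossed $[0,1]$, we have $\bar v(x,t)=v(x+\frac23\varepsilon,t)$. Letting $\varepsilon\to0$ gives $L(V)\ge\frac23V$. Hence the flow contracts no distance equivalent to that of $L^1$.
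\end{rmk}

\begin{rmk}[Orientation]
The sign of $M_w$ is essential. Take $M=2v-w$, $a(v)=v$, $b(v)=v+1$ and $U_0=(0,0)$. Besides the constant solution, there is one which equals $(1,1)$ for $0<x<t<2x$, $(0,1)$ for $0<2x<t$, and $(0,0)$ elsewhere. It obeys the hysteresis relationship, and all its jumps are of the types listed in Proposition~\ref{prop:jump}.
\end{rmk}

\section{Existence of solutions}\label{sec:ex}

\subsection{An upwind finite volume scheme}

Fix the ratio $\lambda=\Delta t/\Delta x\le\min_\LM M_v$ and set $U_i^0=U_0(i\Delta x)$. The scheme is
\begin{equation}\label{eq:scheme}
G_{w_i^n}(v_i^{n+1})=M(U_i^n)-\lambda(v_i^n-v_{i-1}^n),\qquad w_i^{n+1}=P_{v_i^{n+1}}w_i^n .
\end{equation}
Since $G_w'\ge\lambda$, it defines a unique $v_i^{n+1}$, lying between $v_i^n$ and $v_{i-1}^n$. Also $w_i^{n+1}$ lies between $w_i^n$ and $w_{i-1}^n$. For instance, if $v_{i-1}^n\ge v_i^n$, then $w_i^{n+1}=\max\{w_i^n,a(v_i^{n+1})\}$ and $a(v_i^{n+1})\le w_{i-1}^n$.

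\subsection{Compactness estimates and discrete entropy condition}

\begin{lem}\label{lem:fv}
For $z=v$ and for $z=w$,
\[
\sum_i|z_i^{n+1}-z_i^n|\le\sum_i|z_i^n-z_{i-1}^n|\le\TV(z_0),\qquad \sum_n|z_j^{n+1}-z_j^n|\le\TV(z_0).
\]
Moreover, for every $K\in\LM$,
\begin{equation}\label{eq:dent}
\eta(U_i^{n+1},K)-\eta(U_i^n,K)+\lambda\big(|v_i^n-k|-|v_{i-1}^n-k|\big)\le0 .
\end{equation}
\end{lem}

\begin{proof}
As $z_i^{n+1}$ lies between $z_i^n$ and $z_{i-1}^n$,
\[
|z_i^{n+1}-z_{i-1}^{n+1}|\le|z_i^n-z_{i-1}^n|-|z_i^{n+1}-z_i^n|+|z_{i-1}^{n+1}-z_{i-1}^n| .
\]
Summing over $i\le j$, and then over $n$, gives the variation bounds. With $G=G_{w_i^n}$, the function $G(v)-\lambda v$ is non-decreasing, so \eqref{eq:scheme} implies
\[
|G(v_i^{n+1})-G(k)|\le|G(v_i^n)-G(k)|-\lambda|v_i^n-k|+\lambda|v_{i-1}^n-k| .
\]
Lemma~\ref{lem:eta} iii) turns this into \eqref{eq:dent}.
\end{proof}

\subsection{The hysteresis relationship}

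\begin{prop}\label{prop:hyst}
Every entropy weak solution on $J$ solves the conservation law in distributions. For a.e.\ $x\in J$,
\[
w(x,\cdot)=\F(v(x,\cdot),w_0(x)),\qquad U(x,0+)=U_0(x).
\]
If $\TV(v(x,\cdot))\le V$ a.e., then $x\mapsto v(x,\cdot)\in L^1(0,T)$ has a $CV$-Lipschitz representative, which we always use.
\end{prop}

\begin{proof}
The choices $K=(0,a(0))$ and $K=(1,b(1))$ in \eqref{eq:ent} give the weak form of the equation. Hence \eqref{eq:ent} also holds with the entropy $\eta^+=\frac12(\eta+M(U)-M(K))$ and the flux $(v-k)^+$. Take $K=(k,a(k))$. Where $v\le k$ we have $\eta^+=M(k,\max\{w,a(k)\})-M(K)$.

Extend $U$ by $U_0(x)$ for $-1<t<0$. For $0\le\chi\in C_c^1(]-1,T[)$, the function $Q(x)=\int_0^T(v-k)^+\chi\,dt$ satisfies
\[
Q'\le\int_{-1}^T\eta^+\chi'\,dt\qquad\text{in distributions.}
\]
Thus $Q$ is locally $\BV$, and the density of $Q'$ vanishes a.e.\ on $\{Q=0\}$. The right-hand side is therefore non-negative a.e.\ on that set. Using countably many $\chi$, we obtain for a.e.\ $x$ and all rational $k\in[0,1]$:
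\begin{equation}\label{eq:mono}
\max\{w(x,\cdot),a(k)\}\ \text{is non-increasing on every open interval where } v(x,\cdot)\le k .
\end{equation}

Fix such an $x$. Choose a step function between $v(x,\cdot)$ and $v(x,\cdot)+\varepsilon$, with rational values $k_0,k_1,\dots\in[0,1]$ on consecutive intervals $I_0=\,]-1,0[,I_1,\dots$. Set $z_0=P_{k_0}w_0(x)$ and $z_i=P_{k_i}z_{i-1}$. Then $w\le z_0$ on $I_0$. If $w\le z_{i-1}$ on $I_{i-1}$, then \eqref{eq:mono} with $k=\max\{k_{i-1},k_i\}$ gives $w\le\max\{z_{i-1},a(k_i)\}$ on $I_i$. Since also $w\le b(k_i)$ there, we get $w\le z_i$ on $I_i$. By \eqref{eq:sup}, $w\le\F(v,w_0)+\ell\varepsilon$. The lower bound is symmetric, and we let $\varepsilon\to0$.

Now $U(x,\cdot)$ has bounded variation. Test functions concentrating at $t=0$ give $\eta(U(x,0+),K)\le\eta(U_0(x),K)$ for a.e.\ $x$ and all $K$, and we take $K=U_0(x)$. The Lipschitz bound follows from $\partial_xv=-\partial_tM(U)$.
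\end{proof}

\subsection{Convergence of approximate solutions: the existence theorem}

\begin{teo}\label{teo:ex}
Let $U_0\in\BV(\R;\LM)$. Every sequence $\Delta x\to0$ has a subsequence along which the piecewise constant functions defined by \eqref{eq:scheme} converge in $L^1_{\rm loc}$ to an entropy weak solution. This solution belongs to $C^0([0,T];L^1_{\rm loc})$ and satisfies \eqref{eq:tvd}.
\end{teo}

\begin{proof}
Lemma~\ref{lem:fv} and Helly's theorem give a limit which is Lipschitz continuous in time with values in $L^1_{\rm loc}$. The bounds \eqref{eq:tvd} follow by lower semicontinuity. Multiplying \eqref{eq:dent} by $\phi(i\Delta x,n\Delta t)\Delta x$, summing by parts and passing to the limit gives \eqref{eq:ent}.
\end{proof}

\section{Stability}\label{sec:stab}

Since waves move to the right, we may treat $x$ as the evolution variable and $t$ as a position. We first prove a Lipschitz estimate for a particle approximation of this evolution. We then show that every entropy weak solution is a limit of the approximation.

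\subsection{A particle approximation}

Fix $U_0\in\BV(\R;\LM)$, two of its continuity points $x_0<X$, and $V\ge1$. Let $\delta$ be the reciprocal of an integer, small in terms of $V$ and $T$, and let $N=2\lceil V/\delta\rceil$. Choose step functions $U_0^\delta:[x_0,X]\to\LM$ with $\TV(w_0^\delta)$ bounded, such that $v_0^\delta$ has values in $\delta\mathbb Z$ and jumps $\pm\delta$, and
\[
U_0^\delta(x)\to U_0(x),\qquad\limsup_{\delta\to0}\TV(v_0^\delta;[x,y])\le\TV(v_0;[x,y])
\]
at continuity points $x<y$ of $U_0$. To obtain them, sample $U_0$ with mesh size $\sqrt\delta$, round $v_0$, split its jumps, and apply $P_{v_0^\delta}$ to the memory. We denote by $B$ the number of jumps of $v_0^\delta$ which the evolution has still to cross.

\begin{defi}
A \emph{configuration} $\bt$ at $x$ consists of $n\ge0$ particles, with signs $\sigma_j=\pm1$ and positions $t_1\le\dots\le t_n\le t_{n+1}:=T$. Its states $Z_j=(p_j,z_j)$ are given by
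\[
Z_0=U_0^\delta(x),\qquad p_j=p_{j-1}+\sigma_j\delta,\qquad z_j=P_{p_j}z_{j-1}.
\]
The $j$-th gap, of length $\gamma_j=t_{j+1}-t_j$, is \emph{repelling} if $j<n$ and $\sigma_j=\sigma_{j+1}$, and \emph{closing} otherwise. We require that $p_j\in[0,1]$, that repelling gaps have positive length, and that
\begin{equation}\label{eq:adm}
n+B\le N,\qquad t_j>2\delta^2(j+B)\quad(1\le j\le n).
\end{equation}
The \emph{profile} is the function equal to $p_j$ on $]t_j,t_{j+1}[$, where $t_0=0$. The \emph{last state} is $Z_n$.
\end{defi}

To \emph{delete} a closing gap $j$ means to remove the particles $j$ and $j+1$, or only the particle $n$ if $j=n$. The result, denoted by $\bt^\flat$, is again a configuration. Indeed, if the merged gap is repelling, then it contains a repelling gap of $\bt$.

With a dot denoting $d/dx$, the particles move according to
\begin{equation}\label{eq:ode}
\dot t_j=s_j+F_{j-1}-F_j,\qquad s_j=\frac{M(Z_j)-M(Z_{j-1})}{\sigma_j\delta}\in[c,C].
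\end{equation}
Here $F_j=(\delta^2/\gamma_j-1)^+$ for a repelling gap, $F_j=0$ for a closing gap, and $F_0=0$. There are two kinds of \emph{events}.
\begin{itemize}
\item When a closing gap has length zero, it is deleted.
\item At a jump of $v_0^\delta$, the number $B$ decreases by one. A new first particle is then inserted at $2\delta^2(B+\frac32)$, with the sign that preserves the values $p_j$ of the old particles.
\end{itemize}
At a jump point we consider configurations both before and after the insertion. Before it, $Z_0=U_0^\delta(x-)$.

This evolution is well defined. We have $\dot\bt=s-\nabla\Pi$, where $\Pi$ is the sum of $\int_{\gamma_j}^\infty(\delta^2/\gamma-1)^+d\gamma$ over the repelling gaps. Hence, in Euclidean norms,
\begin{equation}\label{eq:energy}
\dot\Pi+\tfrac12|\dot\bt|^2\le\tfrac12|s|^2 ,
\end{equation}
and repelling gaps cannot vanish. At an index minimizing $t_j-2\delta^2j$ we have $F_j=0$, so this minimum increases. Thus \eqref{eq:adm} is preserved by the motion, and also by the events. An inserted particle lies at distance at least $\delta^2$ from the others, so $\Pi$ does not increase at events. Each event lowers the \emph{rank} $r=n+2B$, so there are finitely many. Finally, deleting vanishing gaps does not change the profile. The evolution therefore depends only on the profile, whatever the order of simultaneous deletions.

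The \emph{output} of a configuration at $x$ consists of its profile at $X$, and of its last state as a function on $]x,X[$. We write $\dist_x(\bt,\tilde\bt)$ for the distance of two outputs in $L^1(0,T)\times L^1(x,X)$.

\subsection{A norm for the shifts}

Choose $\kappa\ge1$, depending only on $a,b,M$, such that
\begin{equation}\label{eq:kappa}
(1-\kappa\delta)M_w(Z)\le M_w(Z')\qquad\text{for } Z,Z'\in\LM,\ |Z-Z'|\le(1+\ell)\delta .
\end{equation}
Set
\[
\mu=(1-2\kappa\delta)^{-1},\qquad\pi_j=(\mu-1)\mu^{N+1-j}\quad(0\le j\le N+1).
\]
Then $\delta\le\pi_j\le C_V\delta\le\frac12$, and
\begin{equation}\label{eq:pi}
\pi_{j}=\mu\,\pi_{j+1},\qquad 0\le\frac1{\pi_{j+1}}-\frac1{\pi_j}\le1 .
\end{equation}
For $n\le N$, let $\mathcal R$ be a random subset of $\{1,\dots,n\}$ which contains each $j$ independently with probability $\pi_j$. For $\tau\in\R^n$ define
\begin{equation}\label{eq:norm}
\|\tau\|=\mathbb E\Big[\max_{j\in\mathcal R}|\tau_j|\Big],
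\end{equation}
the maximum over the empty set being zero.

\begin{lem}\label{lem:norm}
The norm \eqref{eq:norm} has the following properties.
\begin{enumerate}[i)]
\item $c_V\delta\sum_j|\tau_j|\le\|\tau\|\le\sum_j\pi_j|\tau_j|$, and $\|(0,\tau)\|\le\|\tau\|$.
\item If $\tau'$ is obtained by removing the coordinate $j$, then $\|\tau'\|+\pi_j|\tau_j|\le\mu(1+\pi_1)\|\tau\|$.
\item If $\dot\tau_j=\alpha_{j-1}(\tau_{j-1}-\tau_j)+\alpha_j(\tau_{j+1}-\tau_j)+e_j$, with bounded $\alpha_j(x)\ge0$ and $\alpha_0=\alpha_n=0$, then $\frac d{dx}\|\tau\|\le\|e\|$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
i) The event $\mathcal R=\{j\}$ has probability at least $\delta(1-C_V\delta)^N\ge c_V\delta$. The upper bound is clear. Prefixing a zero lowers the probabilities of all the other coordinates.

ii) Let $Y$ be the maximum over $\mathcal R\setminus\{j\}$. Then
\[
\|\tau\|=\mathbb EY+\pi_j\,\mathbb E(|\tau_j|-Y)^+\ge\mathbb EY+\pi_j|\tau_j|-\pi_j\|\tau\| .
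\]
In $\tau'$ the coordinates after $j$ have their probabilities multiplied by $\mu$. Keeping each of these, when selected, with probability $1/\mu$ restores the original law. A given maximizer is kept with probability at least $1/\mu$, so $\|\tau'\|\le\mu\,\mathbb EY$.

iii) Let $A$ be the linear map which moves $\tau_j$ and $\tau_{j+1}$ towards each other, each by a fixed fraction $\theta\le\frac12$ of their distance. A small Euler step of the system with $e=0$ is a convex combination of such maps. It thus suffices to prove $\|A\tau\|\le\|\tau\|$. Since $|A\tau|\le A|\tau|$ componentwise, we may assume $\tau\ge0$. Write $\{j,j+1\}=\{i,i'\}$ with $\tau_i\ge\tau_{i'}$, and let $Y$ be the maximum over the other selected indices. Given $Y$, the expected maximum is
\[
Y+\pi_i(\tau_i-Y)^++(1-\pi_i)\pi_{i'}(\tau_{i'}-Y)^+ .
\]
By \eqref{eq:pi}, $(1-\pi_i)\pi_{i'}\le\pi_i$. So this quantity does not increase under a transfer from $\tau_i$ to $\tau_{i'}$ which preserves their order.
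\end{proof}

The difference $\tau$ of two solutions of \eqref{eq:ode} with the same signs satisfies iii) with $e=0$, because $F_j$ is a non-increasing function of $\gamma_j$. The next lemma bounds the whole influence of a closing gap by the speed at which it closes. This is where the hysteresis law enters.

\begin{lem}\label{lem:defect}
Let $j$ be a closing gap of $\bt$. Let $e$ be the difference between the velocities \eqref{eq:ode} of the surviving particles in $\bt$ and in $\bt^\flat$, indexed as in $\bt^\flat$. Let $Z,Z^\flat$ be the two last states. Then
\begin{equation}\label{eq:defect}
\|e\|+c\,|Z-Z^\flat|\le-\pi_{j-1}\dot\gamma_j .
\end{equation}
\end{lem}

\begin{proof}
If $j=n$, then $-\dot\gamma_n=s_n+F_{n-1}$. Only the velocity of the particle $n-1$ changes, by $F_{n-1}$, and $|Z-Z^\flat|\le C\delta s_n$. This proves \eqref{eq:defect}.

Let $j<n$, and suppose $\sigma_j=1$; the other sign is symmetric. For $l\ge j+1$, let $z_l^\flat$ be the memory after the particle $l$ when the pair is absent. Thus $z_{j+1}^\flat=z_{j-1}$ and $z_l^\flat=P_{p_l}z_{l-1}^\flat$ for $l\ge j+2$. The maps $P_v$ are non-decreasing and $1$-Lipschitz. Therefore $z_{j+1}\ge z_{j-1}$, and the sequence $z_l-z_l^\flat$ is non-negative and non-increasing. Put
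\[
d_l=\frac{M(p_l,z_l)-M(p_l,z_l^\flat)}{\delta}=\frac{z_l-z_l^\flat}{\delta}\int_0^1M_w\big(p_l,\theta z_l+(1-\theta)z_l^\flat\big)\,d\theta\ge0 .
\]
Then $s_j-s_{j+1}=d_{j+1}$, so that
\begin{equation}\label{eq:close}
-\dot\gamma_j=d_{j+1}+F_{j-1}+F_{j+1}.
\end{equation}
For $l\ge j+2$, the deletion changes $s_l$ by $|d_l-d_{l-1}|$. By \eqref{eq:kappa}, $(1-\kappa\delta)d_l\le d_{l-1}$. Hence
\[
|d_l-d_{l-1}|=d_{l-1}-d_l+2(d_l-d_{l-1})^+\le d_{l-1}-d_l/\mu .
\]
Multiplying by $\pi_{l-2}$ gives a telescoping sum:
\begin{equation}\label{eq:tele}
\sum_{l=j+2}^n\pi_{l-2}|d_l-d_{l-1}|+\pi_{n-1}d_n\le\pi_jd_{j+1}.
\end{equation}
Let $F^\flat$ be the force in the merged gap, taken to be zero if $j=1$. If $F^\flat>0$, then exactly one of the gaps $j\pm1$ is repelling. It is no longer than the merged gap, so its force is at least $F^\flat$. In all cases,
\[
|F_{j-1}-F^\flat|+|F_{j+1}-F^\flat|\le F_{j-1}+F_{j+1}.
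\]
These are the only changes in the forces, and they act on particles of weight at most $\pi_{j-1}$. Since $|Z-Z^\flat|\le C\delta d_n\le C\pi_{n-1}d_n$, we conclude by \eqref{eq:close}, \eqref{eq:tele} and Lemma~\ref{lem:norm} i).
\end{proof}

\subsection{Lipschitz dependence for the particles}

Set $\Theta=\mu^4(1+\pi_1)^2$ and $\Lambda_r=\Lambda\Theta^r$. We choose $\Lambda=\Lambda(V)\ge1$ larger than $1/c$ in \eqref{eq:defect} and than $1/c_V$ in Lemma~\ref{lem:norm} i). Since $\Theta\le1+C_V\delta$ and $r\le2N$, we have $\Lambda_r\le C_V$ uniformly in $\delta$.

\begin{prop}\label{prop:AB}
Let $\bt$ be a configuration of rank $r$ at any point $x$.
\begin{enumerate}
\item[{\rm(A)}] If $\tilde\bt$ has the same signs as $\bt$, then $\dist_x(\bt,\tilde\bt)\le\Lambda_r\|\bt-\tilde\bt\|$.
\item[{\rm(B)}] If $\bt^\flat$ is obtained by deleting a closing gap $j$, then $\dist_x(\bt,\bt^\flat)\le\Lambda_{r-1}\pi_{j-1}\gamma_j$.
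\end{enumerate}
\end{prop}

\begin{proof}
For $r=0$ there is nothing to prove. We assume both statements for ranks below $r$, and prove first (B) and then (A).

\medskip\noindent\textbf{Proof of (B).} Let $\bt(y)$ evolve up to its first event, at $x'\ge x$, or up to $x'=X$ if there is none. Let $\bt^\flat(y)$ be obtained from $\bt(y)$ by deleting the gap $j$. This curve solves its own system \eqref{eq:ode} with the error $e$ of Lemma~\ref{lem:defect}. We claim that
\begin{equation}\label{eq:duh}
\dist_x(\bt(x),\bt^\flat(x))\le\dist_{x'}(\bt(x'),\bt^\flat(x'))+\int_x^{x'}\big(\Lambda_{r-1}\|e\|+|Z-Z^\flat|\big)\,dy .
\end{equation}
Suppose first that all gaps of $\bt^\flat(y)$ are positive on $[x,x']$. Take a partition $(y_i)$ so fine that the exact evolution from $\bt^\flat(y_i)$ meets no event before $y_{i+1}$. Its last state is $Z^\flat$, and by Lemma~\ref{lem:norm} iii) it ends within distance $\int_{y_i}^{y_{i+1}}\|e\|$ of $\bt^\flat(y_{i+1})$. Applying (A) at each $y_{i+1}$ and summing, we get \eqref{eq:duh}. In general, we lengthen all gaps of $\bt^\flat(y)$ by $\varepsilon$, moving the particles to the left. For small $\varepsilon$ this preserves \eqref{eq:adm} and changes $e$ by $o(1)$. We then let $\varepsilon\to0$, using (A) at $x$ and at $x'$.

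By \eqref{eq:defect}, the integral in \eqref{eq:duh} is at most $\Lambda_{r-1}\pi_{j-1}(\gamma_j(x)-\gamma_j(x'))$. It is therefore enough to prove (B) at $x'$. If $\gamma_j(x')=0$, the two profiles coincide. Otherwise one of the following cases occurs.
\begin{itemize}
\item A closing gap $i$ with $|i-j|\ge2$ vanishes. We delete it from both configurations. The rank drops and the gap $j$ gets the index $j$ or $j-2$, so (B) applies by induction.
\item A closing gap $i=j\pm1$ vanishes, and $i,j<n$. Deleting $i$ or deleting $j$ gives configurations with the same signs. They differ only in the coordinate $\min\{i,j\}$, by $\gamma_j$, and (A) applies.
\item A closing gap $i$ vanishes, and $\{i,j\}=\{n-1,n\}$. One deletion removes the last particle and the other removes the last two. The second result comes from the first by deleting its last gap, of length $\gamma_j$, and (B) applies.
\item A particle is inserted in both configurations. The rank drops and the gap gets the index $j+1$, so (B) applies.
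\item We have reached $X$ and no event remains. The distance is then $\delta\gamma_j$.
\end{itemize}
In the first four cases the bound obtained is at most $\Lambda_{r-2}\,\mu^2\pi_{j-1}\gamma_j$. This suffices because $\Theta\ge\mu^2$.

\medskip\noindent\textbf{Proof of (A).} Let both configurations evolve up to the first event of either, or up to $X$. Their last states agree, and the norm of $\tau=\bt-\tilde\bt$ does not increase. So we may assume that we are already at that point.

Suppose that a closing gap $j$ vanishes, say in $\bt$. Then $\tilde\gamma_j\le|\tau_j|+|\tau_{j+1}|$, where $\tau_{n+1}=0$. We delete this gap from both configurations. By (A) at lower rank, by (B), and by at most two applications of Lemma~\ref{lem:norm} ii),
\[
\dist_x(\bt,\tilde\bt)\le\dist_x(\bt^\flat,\tilde\bt^\flat)+\dist_x(\tilde\bt^\flat,\tilde\bt)
\le\Lambda_{r-1}\,\mu^2\big(\|\tau^\flat\|+\pi_j|\tau_j|+\pi_{j+1}|\tau_{j+1}|\big)\le\Lambda_r\|\tau\| .
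\]
At an insertion, $\tau$ becomes $(0,\tau)$ and the rank drops. At $X$, the distance is at most $\delta\sum_j|\tau_j|$. Lemma~\ref{lem:norm} i) settles both cases.
\end{proof}

\begin{cor}\label{cor:L1}
Any two configurations at $x$ with $n+B\le N/2$ and profiles $p,\tilde p$ satisfy
\[
\dist_x(\bt,\tilde\bt)\le C_V\big(\|p-\tilde p\|_{L^1(0,T)}+\delta\big).
\]
\end{cor}

\begin{proof}
Delete the vanishing gaps, and move all particles by the increasing affine map from $[0,T]$ onto $[2\delta^2(N+1),T]$. By (A) this costs at most $C_V\delta$. The particles of the two configurations now divide $[0,T]$ into cells. Consider a function with values in $[0,1]$ which is constant on the cells, equals $v_0^\delta(x)$ on the first, and has jumps $0$ or $\pm\delta$. Every such function is the profile of a configuration. Passing through $\max\{p,\tilde p\}$, we may suppose $p\le\tilde p$.

Among the cells where $p<\tilde p$, choose one where $p$ is smallest, and raise $p$ there by $\delta$. By minimality, the old value on each neighbouring cell is equal to the old value on this cell, or exceeds it by $\delta$. So the new function is of the same type. If the cell has one neighbour of each kind, the operation moves one particle across it. Otherwise the cell is a closing gap of the old or of the new profile, and deleting it gives the other. By (A) or (B), the cost is at most $C_V\delta$ times the length of the cell. We repeat until $p=\tilde p$ and add the costs.
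\end{proof}

For $p\in\BV(]0,T[;[0,1])$ put $\mathcal V(k,p)=|p(0+)-k|+\TV(p)$. Let $x$ be a continuity point of $U_0$ with $\mathcal V(v_0(x),p)+\TV(v_0)<V$. A \emph{discretization} of $p$ at $x$ is a family of configurations, indexed by $\delta$, such that $\Pi=0$, the profiles converge to $p$ in $L^1$, and $\limsup n\delta\le\mathcal V(v_0(x),p)$. One is obtained by sampling and rounding as before, and spacing the particles by $\delta^2$ beyond $2\delta^2(N+1)$. For small $\delta$ it satisfies $n+B\le N/2$.

\begin{lem}\label{lem:conv}
Every sequence $\delta\to0$ has a subsequence along which the evolution of a discretization of $p$ at $x$ converges to an entropy weak solution $\tilde U$ on $]x,X[$ with datum $U_0$. The profiles converge in $L^1$ to $\tilde v(y,\cdot)$ for every $y\in[x,X]$, and the last states converge in $L^1$ to $\tilde U(\cdot,T-)$. Moreover $\tilde v(x,\cdot)=p$ and, for a.e.\ $y$,
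\begin{equation}\label{eq:tvy}
\TV(\tilde v(y,\cdot))\le\mathcal V(v_0(x),p)+\TV(v_0;[x,y]).
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app}.

\subsection{Local comparison of entropy weak solutions}

The entropy $\eta$ is not symmetric, so doubling the variables leaves an error. We show that the error comes only from \emph{opposed} states, namely those with $(v-v')(w-w')\le0$, and that it is small over short distances. Below, the values of a $\BV$ function at $t$ include both one-sided limits.

\begin{lem}\label{lem:doubling}
Let $U,U'$ be entropy weak solutions on $J=\,]x,x'[$, with data $U_0,U_0'$ and variations in time at most $V$. Let $\rho>0$, $\omega\ge0$, and let $J'\subset J$ be measurable. Suppose that, for $y,y'\in J'$ and $|t-t'|\le\rho$, opposed values of $U(y,t)$ and $U'(y',t')$ satisfy $|w-w'|\le\omega$. Then
\begin{multline*}
\|(v-v')(x',\cdot)\|_{L^1}+c\int_J|U-U'|(y,T-)\,dy\\
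\le\|(v-v')(x,\cdot)\|_{L^1}+C\int_J|U_0-U_0'|\,dy+CV\big(\omega|J|+|J\setminus J'|\big).
\end{multline*}
\end{lem}

\begin{proof}
For two states with $(v-v')(w-w')<0$, let $R(U,U')$ be the rectangle having them as opposite corners. It is contained in $\LM$. For other pairs let $R(U,U')=\emptyset$. With $\beta=2\max_\LM|M_{vw}|$, Lemma~\ref{lem:eta} ii) gives
\begin{equation}\label{eq:E}
\begin{split}
E(U,U'):={}&\eta(U,U')+\beta\,|R(U,U')|\\
={}&\eta(U',U)+\iint_{R(U,U')}\big(\beta+2\sgn(\xi-v)M_{vw}(\xi,\zeta)\big)\,d\xi\,d\zeta .
\end{split}
\end{equation}
The last integrand lies in $[0,2\beta]$. The function $E$ is continuous and comparable to $|U-U'|$.

Fix $K$, and consider one step of the Play operator, from $(v,w)$ to $(v_1,w_1)=(v_1,P_{v_1}w)$. Suppose that $v_1>k$ and $w_1<\hat k$. Then $w_1<b(v_1)$, which forces $w\le w_1$. Consequently the part of the new rectangle with corner $K$ that is not in the old one has area at most $|v_1-v|\,|w_1-\hat k|$. The case $v_1<k$, $w_1>\hat k$ is symmetric. Now approximate a $\BV$ input uniformly by step inputs with no larger variation, and use \eqref{eq:sup}. We find that, for any fixed weight with values in $[0,2\beta]$,
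\begin{equation}\label{eq:area}
\partial_t\big(\text{weighted area of }R(U(t),K)\big)\le2\beta\,\omega_*\,|\partial_tv|
\end{equation}
as measures, on every open interval where all values of $U(t)$ opposed to $K$ have $|w-\hat k|\le\omega_*$.

By Proposition~\ref{prop:hyst}, \eqref{eq:area} applies to both solutions. Set $\omega_*(y,y')=\omega$ on $J'\times J'$, and $\omega_*=b(1)-a(0)$ elsewhere. Combining \eqref{eq:ent}, \eqref{eq:E} and \eqref{eq:area}, we obtain for $E=E(U(y,t),U'(y',t'))$ and $|t-t'|<\rho$
\[
\partial_tE+\partial_y|v-v'|\le2\beta\omega_*|\partial_tv|,\qquad
\partial_{t'}E+\partial_{y'}|v-v'|\le2\beta\omega_*|\partial_{t'}v'| .
\]
We test both inequalities with $\phi(y,t)\vartheta(y-y')\vartheta(t-t')$ and add them. Here $0\le\phi\le1$ has compact support in $J\times\,]0,T[$, and $\vartheta$ is a mollifier. The right-hand sides contribute at most $CV(\omega|J|+|J\setminus J'|)$, uniformly in $\vartheta$. It remains to let $\vartheta$ tend to the Dirac mass and then $\phi$ to $1$. The traces exist by Proposition~\ref{prop:hyst}.
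\end{proof}

Let $Z=(k,z)\in\LM$ and $p\in\BV(]0,T[;[0,1])$. We call an input--output pair $Y=(q,w)$ of $\F$ \emph{$\rho$-close to $(Z,p)$} if
\[
|Y(0+)-Z|\le\rho,\qquad\|q-p\|_{L^1}\le\rho,\qquad\TV(q)\le\mathcal V(k,p)+\rho .
\]

\begin{lem}\label{lem:strict}
Given $p$, two states $Z=(k,z)$, $Z'=(k',z')$ and $\varepsilon>0$, there is $\rho>0$ with the following property. If $Y,Y'$ are $\rho$-close to $(Z,p)$ and $(Z',p)$ respectively, and $|t-t'|\le\rho$, then opposed values of $Y(t)$ and $Y'(t')$ satisfy $|w-w'|\le|z-z'|+\varepsilon$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $Y_n,Y_n',t_n,t_n'$ with $\rho_n\to0$. We may assume that $t_n,t_n'\to t_*$ and that $q_n,q_n'\to p$ a.e. Given $\varepsilon'>0$, choose points of convergence $0<\xi_1<\dots<\xi_m<T$, different from $t_*$, such that the strings
\[
k,p(\xi_1),\dots,p(\xi_m)\qquad\text{and}\qquad k',p(\xi_1),\dots,p(\xi_m)
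\]
have variations larger than $\mathcal V(k,p)-\varepsilon'$ and $\mathcal V(k',p)-\varepsilon'$. Let $z_i,z_i'$ be their outputs, starting from $z_0=z$ and $z_0'=z'$. Then $|z_i-z_i'|\le|z-z'|$. Put $\xi_0=0$ and $\xi_{m+1}=T$.

For large $n$, the variation of $q_n$ exceeds that of its values at $0+,\xi_1,\dots,\xi_m$ by less than $2\varepsilon'$. So $q_n$ is uniformly within $2\varepsilon'$ of a function which has the same values at these points, is monotone between them, and is constant after $\xi_m$. By \eqref{eq:sup},
\[
|w_n(t)-P_{q_n(t)}z_i|\le C\varepsilon'\qquad\text{on } ]\xi_i,\xi_{i+1}[,
\]
and likewise for $Y_n'$. For large $n$, the times $t_n$ and $t_n'$ lie in the same interval. As $P_vz$ is non-decreasing in $v$, the inequality $q_n(t_n)\ge q_n'(t_n')$ implies $w_n(t_n)-w_n'(t_n')\ge-|z-z'|-C\varepsilon'$. The same holds with the roles exchanged. For opposed values this gives $|w_n-w_n'|\le|z-z'|+C\varepsilon'$, a contradiction when $\varepsilon'$ is small.
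\end{proof}

\subsection{The stability theorem}

\begin{teo}\label{teo:stab}
Let $x_0<X$ be continuity points of $U_0\in\BV(\R;\LM)$. Let $U,\bar U$ be entropy weak solutions on $]x_0,X[$ with $\BV$ data $U_0,\bar U_0$. Suppose that $V_0$ bounds $\TV(v_0)$ and the variations in time of $v$ and $\bar v$. Then, with $V=2V_0+2$,
\begin{multline}\label{eq:stab}
\|(v-\bar v)(X,\cdot)\|_{L^1(0,T)}+\int_{x_0}^X|U-\bar U|(x,T-)\,dx\\
\le C_V\Big(\|(v-\bar v)(x_0,\cdot)\|_{L^1(0,T)}+\int_{x_0}^X|U_0-\bar U_0|\,dx\Big).
\end{multline}
\end{teo}

\begin{proof}
We always run the particles with the datum $U_0^\delta$. Let $D_\delta$ be the distance between the output of a discretization of $\bar v(x_0,\cdot)$ at $x_0$ and the pair $(\bar v(X,\cdot),\bar U(\cdot,T-))$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{\delta\to0}D_\delta\le C_V\int_{x_0}^X|U_0-\bar U_0|\,dx .
\end{equation}
Applied to $U$ in place of $\bar U$, the claim says that the output of a discretization of $v(x_0,\cdot)$ converges to $(v(X,\cdot),U(\cdot,T-))$. Corollary~\ref{cor:L1} compares the two discretizations, and \eqref{eq:stab} follows.

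To prove \eqref{eq:claim}, define for continuity points $x<x'$ of $U_0$
\[
\mathcal E(x,x')=\sup_{\tilde U}\Big\{\|(\tilde v-\bar v)(x',\cdot)\|_{L^1}+\int_x^{x'}|\tilde U-\bar U|(y,T-)\,dy\Big\}.
\]
The supremum is over all limits $\tilde U$ given by Lemma~\ref{lem:conv} with $p=\bar v(x,\cdot)$. Take a partition $x_0<x_1<\dots<x_m=X$ by continuity points. At each $x_i$ with $i<m$, restart the particles from a discretization of $\bar v(x_i,\cdot)$. Corollary~\ref{cor:L1}, applied at $x_{i+1}$, compares two consecutive runs. The triangle inequality and Lemma~\ref{lem:conv} then give
\begin{equation}\label{eq:sum}
\limsup_{\delta\to0}D_\delta\le C_V\sum_i\mathcal E(x_i,x_{i+1}).
\end{equation}

By Proposition~\ref{prop:hyst}, we always have $\mathcal E(x,x')\le C_V(x'-x)$. Now let $x$ be a continuity point of both data, and a Lebesgue point of $y\mapsto\TV(\bar v(y,\cdot))$. Almost every $x$ has these properties. Given $\varepsilon>0$, take $\rho$ from Lemma~\ref{lem:strict} with $p=\bar v(x,\cdot)$, $Z=U_0(x)$ and $Z'=\bar U_0(x)$.

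If $x'-x$ is small, then Proposition~\ref{prop:hyst} and \eqref{eq:tvy} show that $\tilde U(y,\cdot)$ is $\rho$-close to $(Z,p)$ for a.e.\ $y\in\,]x,x'[$, whichever limit $\tilde U$ is taken. Likewise, $\bar U(y,\cdot)$ is $\rho$-close to $(Z',p)$ outside a set of measure $o(x'-x)$. So Lemma~\ref{lem:doubling} applies with $\omega=|w_0(x)-\bar w_0(x)|+\varepsilon$. Since $\varepsilon$ is arbitrary,
\[
\mathcal E(x,x')\le C_V\int_x^{x'}|U_0-\bar U_0|\,dy+o(x'-x)\qquad\text{as } x'\downarrow x .
\]
By Vitali's theorem, finitely many disjoint intervals $[x,x']$, on which the last term is at most $\varepsilon(x'-x)$, cover $[x_0,X]$ up to a set of measure $\varepsilon$. We use their endpoints in \eqref{eq:sum}, and the bound $C_V(x'-x)$ on the remaining intervals. Letting $\varepsilon\to0$ proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $U,\bar U$ be entropy weak solutions on $\R$ with $U_0-\bar U_0\in L^1$. The two data have the same limit $K$ at $-\infty$. By approximation, we may test \eqref{eq:ent} with $(T-t)e^{-|x-x_0|-Ct}$. Since $|v-k|\le C\eta$, this gives
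\[
\int_0^T\!\!\int_\R\eta(U,K)\,e^{-|x-x_0|-Ct}\,dx\,dt\le T\int_\R\eta(U_0,K)\,e^{-|x-x_0|}\,dx\longrightarrow0\qquad(x_0\to-\infty).
\]
The Lipschitz continuity in $x$ then implies $\|v(x_0,\cdot)-k\|_{L^1(0,T)}\to0$, and the same holds for $\bar v$. We may therefore let $x_0\to-\infty$ in \eqref{eq:stab}.

For equal data we obtain $v=\bar v$, and $w=\bar w$ by Proposition~\ref{prop:hyst}. Together with Theorem~\ref{teo:ex}, this proves a) and b). By \eqref{eq:tvd}, we may now take $V_0=\max\{\TV(v_0),\TV(\bar v_0)\}$. Applying \eqref{eq:stab} with arbitrary $X$, and with any final time $t\le T$, gives \eqref{eq:lip}.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:conv} and Theorem~\ref{teo:stab} also give well-posedness on a bounded interval, with a $\BV$ flux prescribed at the inflow end. Our proof yields $L(V)\le\exp(Ce^{CV})$, against the linear lower bound of Remark~\ref{rmk:nocontr}, and we do not know the optimal growth. The argument needs $f_u>0$. Fluxes with sonic points, which occur in gravity-driven counterflow, are not covered.
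\end{rmk}

\appendix
\section{Proof of Lemma~\ref{lem:conv}}\label{app}

In this appendix, constants may depend on everything except $\delta$. Let $U^\delta(y,t)=Z_j(y)$ for $t_j(y)<t<t_{j+1}(y)$. Its variation in $t$ is at most $Cn\delta$, and that of $v^\delta$ is at most $n\delta$. Since $n$ increases only at insertions, any limit satisfies \eqref{eq:tvy}.

Initially $\Pi=0$, so \eqref{eq:energy} gives $\int_x^X\delta|\dot\bt|^2dy\le C$. Each insertion changes the profile by $O(\delta^2)$ in $L^1$. By the Cauchy--Schwarz inequality,
\[
\|v^\delta(y,\cdot)-v^\delta(y',\cdot)\|_{L^1}\le\int_y^{y'}\delta\sum_j|\dot t_j|\,d\xi+C\delta\le C|y'-y|^{1/2}+C\delta\qquad(y<y').
\]
Between events and jumps of $U_0^\delta$, the memory $w^\delta(y,\cdot)$ changes in $L^1$ at a rate at most $C\delta\sum_j|\dot t_j|$. There are at most $N$ deletions, and each changes the memory and the last state by at most $C\delta$. A jump of $U_0^\delta$ changes them by at most the size of that jump. Hence $U^\delta$ is bounded in $\BV(]x,X[\,\times\,]0,T[)$, and the last states are bounded in $\BV(]x,X[)$. Along a subsequence, $U^\delta\to\tilde U$ in $L^1$, the profiles converge for every $y$, and the last states converge in $L^1$ to some $U_T$.

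Let $K\in\LM$ with $k\in\delta\mathbb Z$, and let $0\le\phi\in C^1_c(]x,X[\,\times[0,T])$. Define $\theta_j=\pm1$ by $\delta\theta_j=|p_j-k|-|p_{j-1}-k|$. Lemma~\ref{lem:eta} iii) gives $\eta(Z_j,K)-\eta(Z_{j-1},K)\le\delta\theta_js_j$. Integrating by parts and using \eqref{eq:ode}, we find
\begin{align*}
&\iint\big[\eta(U^\delta,K)\,\partial_t\phi+|v^\delta-k|\,\partial_y\phi\big]\,dy\,dt+\int\big[\eta(U_0^\delta,K)\phi(y,0)-\eta(Z_n,K)\phi(y,T)\big]\,dy\\
&\qquad\ge\delta\int\sum_j\theta_j(\dot t_j-s_j)\,\phi(y,t_j)\,dy-C\delta\\
&\qquad=\delta\int\sum_{j<n}F_j\big[\theta_{j+1}\phi(y,t_{j+1})-\theta_j\phi(y,t_j)\big]\,dy-C\delta .
\end{align*}
On a repelling gap, convexity of $|\cdot-k|$ gives $\theta_{j+1}\ge\theta_j$, and $F_j\gamma_j\le\delta^2$. Each term of the last sum is thus at least $-\delta^2\|\partial_t\phi\|_\infty$, and the right-hand side is at least $-C\delta$.

We approximate an arbitrary $K\in\LM$ by states with $k\in\delta\mathbb Z$ and pass to the limit. Test functions vanishing near $t=T$ give \eqref{eq:ent}, so $\tilde U$ is an entropy weak solution. Test functions concentrating at $t=T$ give $\eta(U_T(y),K)\le\eta(\tilde U(y,T-),K)$ for a.e.\ $y$ and all $K$. The choice $K=\tilde U(y,T-)$ identifies $U_T$. \qed

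{\small
\begin{thebibliography}{99}
\bibitem{ABS} D.~Amadori, A.~Bressan and W.~Shen. Conservation laws with discontinuous gradient-dependent flux: the stable case. arXiv:2411.10443, 2024.
\bibitem{AP} E.~Audusse and B.~Perthame. Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 135, 2005.
\bibitem{BM1} F.~Bagagiolo and S.~Moreti. Wave-front tracking for a quasi-linear scalar conservation law with hysteresis. \emph{J. Math. Anal. Appl.}, 2025. arXiv:2404.11405.
\bibitem{BM2} F.~Bagagiolo and S.~Moreti. Wave-front tracking for a quasi-linear scalar conservation law with hysteresis II: the case of Preisach. arXiv:2506.10087, 2025.
\bibitem{BaB} P.~Baiti and A.~Bressan. The semigroup generated by a Temple class system with large data. \emph{Differential Integral Equations}, 10, 1997.
\bibitem{BJ} P.~Baiti and H.~K. Jenssen. Well-posedness for a class of $2\times2$ conservation laws with $L^\infty$ data. \emph{J. Differential Equations}, 140, 1997.
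\bibitem{Bia} S.~Bianchini. The semigroup generated by a Temple class system with non-convex flux function. \emph{Differential Integral Equations}, 13, 2000.
\bibitem{BB} S.~Bianchini and A.~Bressan. On a Lyapunov functional relating shortening curves and viscous conservation laws. \emph{Nonlinear Anal.}, 51, 2002.
\bibitem{BG} Y.~Brenier and E.~Grenier. Sticky particles and scalar conservation laws. \emph{SIAM J. Numer. Anal.}, 35, 1998.
\bibitem{Bbook} A.~Bressan. \emph{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}. Oxford University Press, 2000.
\bibitem{BS} A.~Bressan and W.~Shen. A uniqueness condition for conservation laws with discontinuous gradient-dependent flux. arXiv:2603.10214, 2026.
\bibitem{CF1} A.~Corli and H.~Fan. Two-phase flow in porous media with hysteresis. \emph{J. Differential Equations}, 265, 2018.
\bibitem{CF2} A.~Corli and H.~Fan. Hysteresis and stop-and-go waves in traffic flows. \emph{Math. Models Methods Appl. Sci.}, 29, 2019.
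\bibitem{Fan} H.~Fan. Conservation laws with hysteretic fluxes. \emph{J. Differential Equations}, 2024.
\bibitem{FS} H.~Fan and C.-W. Shu. Existence and computation of solutions of a model of traffic involving hysteresis. \emph{SIAM J. Appl. Math.}, 80, 2020.
\bibitem{GM} P.~Goatin and S.~Moreti. Well-posedness and numerical approximation of nonlinear conservation laws with hysteresis. arXiv:2601.17403, 2026.
\bibitem{Hil} M.~Hilpert. On uniqueness for evolution problems with hysteresis. In \emph{Mathematical Models for Phase Change Problems}. Birkh\"auser, 1989.
\bibitem{JR} B.~Jourdain and J.~Reygner. A multitype sticky particle construction of Wasserstein stable semigroups solving one-dimensional diagonal hyperbolic systems with large monotonic data. \emph{J. Hyperbolic Differ. Equ.}, 13, 2016.
\bibitem{Kop} J.~Kopfov\'a. Entropy condition for a quasilinear hyperbolic equation with hysteresis. \emph{Differential Integral Equations}, 18, 2005.
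\bibitem{Kru} S.~N. Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.}, 10, 1970.
\bibitem{MMP} D.~Marchesin, H.~B. Medeiros and P.~J. Paes-Leme. A model for two phase flow with hysteresis. \emph{Contemp. Math.}, 60, 1987.
\bibitem{PS} M.~Peszy\'nska and R.~E. Showalter. A transport model with adsorption hysteresis. \emph{Differential Integral Equations}, 11, 1998.
\bibitem{PMBK} B.~Plohr, D.~Marchesin, P.~Bedrikovetsky and P.~Krause. Modeling hysteresis in porous media flow via relaxation. \emph{Comput. Geosci.}, 5, 2001.
\bibitem{SSMB} C.~E. Schaerer, M.~Sarkis, D.~Marchesin and P.~Bedrikovetsky. Permeability hysteresis in gravity counterflow segregation. \emph{SIAM J. Appl. Math.}, 66, 2006.
\bibitem{Vbook} A.~Visintin. \emph{Differential Models of Hysteresis}. Springer, 1994.
\bibitem{Vis} A.~Visintin. Quasilinear first-order PDEs with hysteresis. \emph{J. Math. Anal. Appl.}, 312, 2005.
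\end{thebibliography}
}

\end{document}
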